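# A short bijective proof of Andrews' refinement of the Alladi–Schur theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page bijective proof of Andrews' refinement of the Alladi–Schur theorem. The new ingredient is an involution on Schur partitions: interchange $2k-1$ and $2k$, except in adjacent pairs of parts where this would violate Schur's condition. We also describe the inverse bijection without recursion, and obtain a refinement that counts odd and even parts separately.

## 1. Introduction

A *Schur partition* is a partition whose parts differ by at least 3 and include no two consecutive multiples of 3. An *Alladi partition* is a partition into odd parts, each occurring at most twice. We list parts from smallest to largest.

For a finite sequence $\pi$ of integers, let $|\pi|$ be its sum, let $o(\pi)$ and $e(\pi)$ be its numbers of odd and even entries, and put
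$$m(\pi)=o(\pi)+2e(\pi).$$
Let $\mathcal D(m,n)$ be the set of Schur partitions $\pi$ of $n$ with $m(\pi)=m$. Let $\mathcal C(m,n)$ be the set of Alladi partitions of $n$ with $m$ parts.

**Theorem 1.** *For all $m,n\ge 0$, the map $f$ constructed in Section 2 is a bijection from $\mathcal D(m,n)$ to $\mathcal C(m,n)$.*

### Previous work

Alladi observed, as a variant of Schur's 1926 theorem, that $n$ has equally many Schur and Alladi partitions. I know of three proofs of the refinement $|\mathcal D(m,n)|=|\mathcal C(m,n)|$.

- Andrews [2, 3] discovered it. He proved it by recurrences for the generating polynomials of Schur partitions with bounded largest part.
- Andrews, Chern and Li [4] deduced it from a triple series, which they established using linked partition ideals and computer algebra.
- Alamoudi [1] gave a bijective proof, the only one known to me.

Alamoudi's strategy is to imitate on Schur partitions the operation "delete the ones and subtract 2 from every other part", and then to iterate. The difficulty lies in imitating the subtraction. For this he uses two conventions for pairing parts, related to work of Kurşungöz [8]. He also uses upper and lower "minimal segments", generated from two primitive families by prefix and suffix rules, two factorizations of a partition using longest such segments, and a separate bijection between segments.

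### What is new

We keep Alamoudi's iteration, and our Lemma 2 is a shifted form of his grouping map. We replace the pairing conventions, the segments, the factorizations and the segment bijection by one local involution (Lemma 1). This involution is in the spirit of the Bender–Knuth involutions on tableaux [5]. Its effect on a part depends only on that part and its two neighbours, whereas minimal segments can be arbitrarily long.

Section 2 is the entire proof of Theorem 1. It uses no outside result and no generating functions.

The other sections are supplements. Section 3 shows that $f$ has the additional properties proved for the bijection in [1], and reads off Andrews' even-index polynomial recurrence. Section 4 gives a direct description of $f^{-1}$ and a further refinement of the theorem, which I have not seen elsewhere.

## 2. The proof

For integers $a,b$, write $a\prec b$ if either $b-a\ge4$, or $b-a=3$ and $3\nmid a$. A *chain* is a finite, possibly empty, sequence $a_1\prec a_2\prec\dots\prec a_k$.

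The set $\mathcal D$ of Schur partitions is the set of chains with all entries $\ge1$. Let $\mathcal E$ be the set of chains with all entries $\ge-2$. The relation $\prec$ is invariant under translation by 3, so subtracting 3 from every entry is a bijection $\mathcal D\to\mathcal E$.

### Step 1: toggle

To *toggle* an integer $a$ is to replace it by $a^*$, where
$$(2k-1)^*=2k,\qquad (2k)^*=2k-1 .$$
Call two adjacent parts $a\prec b$ of $\pi\in\mathcal D$ a *locked pair* if $a^*\not\prec b^*$. Let $\iota(\pi)$ be the result of toggling every part that is not in a locked pair.

**Lemma 1.** *The map $\iota$ is an involution on $\mathcal D$. It interchanges $o$ and $e$, and $|\iota(\pi)|=|\pi|+o(\pi)-e(\pi)$.*

*Proof.* Let $a\prec b$, and toggle both. If they have the same parity, their difference is at least 4 and does not change. If $a$ is even and $b$ is odd, it grows by 2. If $a$ is odd and $b$ is even, it drops by 2. So adjacent parts $a,b$ are locked exactly when $a$ is odd and
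$$b=a+3,\ \ 3\nmid a,\qquad\text{or}\qquad b=a+5,\ \ a\equiv2\pmod 3. \tag{1}$$
A locked pair is thus an odd part followed by an even part, so distinct locked pairs are disjoint.

By (1), neither member of a locked pair $(a,b)$ is divisible by 3. Hence $c\prec a$ means $c\le a-3$, and $b\prec c$ means $c\ge b+3$. Since $a-3$ is even and $b+3$ is odd, toggling $c$ affects neither inequality:
$$c\prec a\iff c^*\prec a,\qquad b\prec c\iff b\prec c^*. \tag{2}$$

Now take any two adjacent parts of $\pi$. If $\iota$ toggles neither, they remain related by $\prec$. If it toggles exactly one, they remain related by (2). If it toggles both, they remain related because they are not a locked pair. Toggling preserves positivity, so $\iota(\pi)\in\mathcal D$.

The locked pairs of $\pi$ are unchanged, so they are locked in $\iota(\pi)$. Any other locked pair of $\iota(\pi)$ would be disjoint from these, and so would have the form $(u^*,v^*)$ with $u\prec v$. But such a pair is not locked, by definition. So $\pi$ and $\iota(\pi)$ have the same locked pairs, and $\iota(\iota(\pi))=\pi$.

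Finally, each locked pair has one odd and one even part, every other odd part gains 1, and every other even part loses 1. This gives the remaining claims. ∎

### Step 2: subtract 3

Let $\psi(\pi)$ be $\iota(\pi)$ with 3 subtracted from every entry. Then $\psi:\mathcal D\to\mathcal E$ is a bijection. The subtraction interchanges $o$ and $e$ a second time, and the total change in the sum is $o-e-3(o+e)=-2m$. Hence
$$m(\psi(\pi))=m(\pi),\qquad |\psi(\pi)|=|\pi|-2m(\pi). \tag{3}$$

### Step 3: read off a digit

A chain $\sigma\in\mathcal E$ has at most one nonpositive entry. Define a digit $g$ and a sequence $\rho$ as follows.

| nonpositive entry of $\sigma$ | $g$ | to obtain $\rho$ from $\sigma$ |
|:-:|:-:|:--|
| none | 0 | do nothing |
| $0$ | 1 | replace $0$ by $1$ |
| $-1$ | 1 | delete $-1$ |
| $-2$ | 2 | delete $-2$ |

**Lemma 2.** *The map $\sigma\mapsto(g,\rho)$ is a bijection $\mathcal E\to\{0,1,2\}\times\mathcal D$, with $m(\sigma)=m(\rho)+g$ and $|\sigma|=|\rho|-g$.*

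*Proof.* We have
$$0\prec b\iff 1\prec b,\qquad -1\prec b\iff b\ge2,\qquad -2\prec b\iff b\ge1 .$$
So in the four rows, $\sigma\mapsto\rho$ is a bijection onto, respectively, all of $\mathcal D$, the members of $\mathcal D$ containing 1, the members not containing 1, and all of $\mathcal D$. The two equations hold in each row. ∎

### Proof of Theorem 1

Composing $\psi$ with the map of Lemma 2 gives a bijection
$$\Phi:\mathcal D\to\{0,1,2\}\times\mathcal D,\qquad \pi\mapsto(g,\rho),$$
with $\Phi(\varnothing)=(0,\varnothing)$. By (3) and Lemma 2,
$$m(\pi)=g+m(\rho),\qquad |\pi|=g+2m(\rho)+|\rho|. \tag{4}$$
In particular, $|\pi|-|\rho|\ge m(\pi)>0$ when $\pi\neq\varnothing$.

Put $\pi_0=\pi$ and $(g_i,\pi_{i+1})=\Phi(\pi_i)$ for $i\ge 0$. For large $i$ we have $\pi_i=\varnothing$ and $g_i=0$. **Define $f(\pi)$ to be the Alladi partition in which $2i+1$ occurs $g_i$ times.** By (4),
$$m(\pi_i)=\sum_{j\ge i}g_j,\qquad |\pi|=\sum_{i\ge0}\bigl(g_i+2m(\pi_{i+1})\bigr)=\sum_{j\ge0}(2j+1)g_j .$$
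So $f(\pi)$ has $m(\pi)$ parts and sum $|\pi|$.

Conversely, take an Alladi partition with multiplicities $g_i$, where $g_i=0$ for $i\ge N$. Any preimage must have $m(\pi_N)=0$. Therefore $\pi_N=\varnothing$, and $\pi_i=\Phi^{-1}(g_i,\pi_{i+1})$ for $i=N-1,\dots,0$. These formulas do define a preimage, so there is exactly one. ∎

**Example.** Take $\pi=(4,8,11,16)\in\mathcal D(7,39)$. Locked pairs are bracketed.

| $i$ | $\pi_i$ | $\iota(\pi_i)$ | $\psi(\pi_i)$ | $g_i$ |
|:-:|:--|:--|:--|:-:|
| 0 | $4,8,[11,16]$ | $3,7,11,16$ | $0,4,8,13$ | 1 |
| 1 | $[1,4],8,13$ | $1,4,7,14$ | $-2,1,4,11$ | 2 |
| 2 | $[1,4],11$ | $1,4,12$ | $-2,1,9$ | 2 |
| 3 | $1,9$ | $2,10$ | $-1,7$ | 1 |

The next partitions $(7),(5),(3),(1)$ give the digits $0,0,0,1$. Thus $f(\pi)=(1,3,3,5,5,7,15)\in\mathcal C(7,39)$.

## 3. Immediate consequences

Properties (a) and (b) are those in the corollary to Theorem 5 of [1]. Property (c) is Theorem 6 of [1].

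**(a) Removing the ones.** Let $\Phi(\pi)=(g,\rho)$. By construction, deleting the ones of $f(\pi)$ and subtracting 2 from the other parts gives $f(\rho)$. Deleting the ones alone gives $f(\Phi^{-1}(0,\rho))$.

**(b) The number of ones.** The first part of $\pi$ is toggled if it is 2, 3 or 4. A first part 1 is toggled unless it is followed by 4. So $f(\pi)$ has

- two ones if $\pi$ contains 2, or contains both 1 and 4;
- a single one if $\pi$ contains exactly one of 1 and 4;
- no ones otherwise.

**(c) Bounded parts.** Let $\mathcal D_N$ be the set of Schur partitions with all parts at most $N$, and let $d_N(x)=\sum_{\pi\in\mathcal D_N}x^{m(\pi)}q^{|\pi|}$. The involution $\iota$ preserves $\mathcal D_{2N}$, and Step 3 involves only entries that are at most 1. So for $N\ge2$, the map $\Phi$ restricts to a bijection $\mathcal D_{2N}\to\{0,1,2\}\times\mathcal D_{2N-3}$. By (4), this proves Andrews' relation [2]
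$$d_{2N}(x)=(1+xq+x^2q^2)\,d_{2N-3}(xq^2).$$

Our bijection differs from Alamoudi's. It sends $(7,11,14,18)$ to $(5,5,7,7,11,15)$, while his sends it to $(3,5,7,7,11,17)$ [1, Appendix].

## 4. A direct description and a refinement

Alamoudi remarks that the iterates of his reduction map are hard to predict. For our map, the whole iteration reduces to a merge-and-sort procedure. It resembles Bressoud's proof of Schur's theorem [6], especially as reformulated with adjacent interchanges by Murray [9] and Konan [7].

**Merge.** Scan an Alladi partition $\alpha$ from its largest part down. If the largest unprocessed part exceeds the next part by at most 2, replace these two parts by their sum. Otherwise keep it. Continue with the remaining parts. Let $w(\alpha)$ be the resulting sequence, in the original left-to-right order.

**Sort.** A *move* applies to adjacent entries $(a,b)$ with $a$ even, $b$ odd and $a\not\prec b$. It is the replacement
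$$(a,b)\to(b-c,\ a+c),\qquad c=\begin{cases}4&\text{if }3\mid a+b,\\ 2&\text{otherwise.}\end{cases}$$

**Theorem 2.** *Start from $w(\alpha)$ and make moves in any order until none is possible. The result is $f^{-1}(\alpha)$.*

For example, $(1,3,3,5,5,7,15)$ merges to $(4,8,12,15)$, and one move gives $(4,8,11,16)$.

*Proof.* Each move reduces the number of pairs consisting of an even entry and a later odd entry, so the process terminates. Two different available moves involve disjoint positions, so they commute. By the standard diamond lemma (a terminating, locally confluent rewriting process has a unique outcome), the result does not depend on the order of the moves.

Write $v\Rightarrow v'$ if zero or more moves lead from $v$ to $v'$. A chain admits no move, so it suffices to prove that $w(f(\pi))\Rightarrow\pi$ for all $\pi\in\mathcal D$.

Let $L$ add 2 to each odd entry of a sequence and 4 to each even entry. Equivalently, $L$ replaces each entry $a$ by $(a+3)^*$. We need two facts.

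**(i)** *If $v\Rightarrow v'$, then $Lv\Rightarrow Lv'$.* If $(a,b)$ admits a move, then $b-a\le 3$. So $(a+4,b+2)$ admits a move too, with the same $c$, and the result is $L(b-c,a+c)$.

**(ii)** *$L\psi(\pi)\Rightarrow\pi$.* The sequence $L\psi(\pi)$ is $\iota(\pi)$ with every entry toggled. That is, it is $\pi$ with each locked pair $(a,b)$ replaced by $(a+1,b-1)$. One move restores each such pair, with $c=2$ in the first case of (1) and $c=4$ in the second.

We prove by induction on $|\pi|$ that $w(f(\pi))\Rightarrow\pi$, and that $w(f(\pi))$ begins with 1 whenever $\pi$ does. This is trivial for $\pi=\varnothing$. Otherwise let $\Phi(\pi)=(g,\rho)$ and $v=w(f(\rho))$, so that $v\Rightarrow\rho$ by induction.

No move touches an initial 1. Together with the induction hypothesis, this shows that $v$ begins with 1 if and only if $\rho$ does. In that case write $v=(1,v')$ and $\rho=(1,\rho')$; then $v'\Rightarrow\rho'$.

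The partition $f(\pi)$ consists of $g$ ones followed by the parts of $f(\rho)$, each increased by 2. Its merging therefore copies that of $f(\rho)$ until the ones are reached. A one merges with a larger part exactly when $g\ge1$ and $v$ begins with 1. This gives five cases.

| case | $\psi(\pi)$ | $w(f(\pi))$ |
|:--|:--|:--|
| $g=0$ | $\rho$ | $Lv$ |
| $g=1,\ 1\notin\rho$ | $(-1,\rho)$ | $(1,Lv)$ |
| $g=2,\ 1\notin\rho$ | $(-2,\rho)$ | $(2,Lv)$ |
| $g=1,\ 1\in\rho$ | $(0,\rho')$ | $(4,Lv')$ |
| $g=2,\ 1\in\rho$ | $(-2,1,\rho')$ | $(1,4,Lv')$ |

In the first four cases, (i) and (ii) give $w(f(\pi))\Rightarrow L\psi(\pi)\Rightarrow\pi$.

In the fifth case, $\iota(\pi)$ begins with the locked pair $(1,4)$, and hence so does $\pi$. By (i), $w(f(\pi))\Rightarrow(1,4,L\rho')$. This is $L\psi(\pi)=(2,3,L\rho')$ with its first locked pair already restored. The remaining moves of (ii) lead to $\pi$.

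Finally, if $\pi$ begins with 1, then $\psi(\pi)$ begins with $-1$ or with $-2,1$. These are the second and fifth cases, and in both $w(f(\pi))$ begins with 1. ∎

Cut an Alladi partition wherever two adjacent parts differ by more than 2, and call the pieces *blocks*. The *length* of a block is its number of parts, counted with multiplicity.

**Corollary 3.** *The map $f$ is a bijection from the Schur partitions of $n$ with $i$ odd parts and $j$ even parts to the Alladi partitions of $n$ with $i+2j$ parts and exactly $i$ blocks of odd length.*

*Proof.* Merging leaves one odd entry for each block of odd length, and no other odd entries. Moves preserve the number of odd entries. Now apply Theorems 1 and 2. ∎
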